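\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\WCB}{W_{\mathrm{CB}}}

\begin{document}

\title{Incompatible Elasticity as a Variational Limit of Two-Body Lattice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
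We find the $\Gamma$-limit of a lattice of springs in which every two particles, however distant in the lattice, also interact through a potential of Lennard-Jones type. The result holds in every dimension. The limit is not an integral over the body. It is an integral over space, whose integrand depends on all the material points that occupy a given position. On injective deformations it reduces to a hyperelastic energy that blows up as the Jacobian tends to zero. For nearly hexagonal and nearly body-centered cubic lattices with a short-range repulsion, and rest lengths given by a Riemannian metric, the limit is rigid: a stress-free configuration exists only if the metric is flat, and small-strain Cauchy--Born equilibria are unique ground states, up to isometries. No three-body term and no orientation constraint is used.
\end{abstract}

\tableofcontents

\section{Introduction}

In incompatible elasticity, a pre-stressed body is a domain $\Omega\subset\R^d$ with a Riemannian metric $g$, which prescribes the distances that the material would like to realize. The energy density $W$ of a deformation $u:\Omega\to\R^d$ is required to satisfy
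\begin{equation}\label{eq:well}
W(x,A)=0\qquad\text{if and only if}\qquad A^TA=g_x,\quad\det A>0 .
\end{equation}
Curvature is then an obstruction to relaxing the stress \cite{LP}. One also expects $W$ to diverge as $\det A\to0$, because matter resists being compressed to a point.

Neither property is inherited from a lattice of springs. Such a lattice can be folded at a cost proportional to the area of the fold, so that its continuum limit offers no resistance to contraction \cite{LO}. Kupferman and Maor \cite{KM} recovered \eqref{eq:well} by adding a three-body energy, which penalizes triangles of negative signed area. Their volumetric function grows at most linearly, and they left open the derivation of a limit from models that rule out interpenetration.

Real particles do not measure signed areas. What keeps them from folding is that any two of them repel when they come close, whether or not they are neighbors in the lattice. An interaction of this kind is local in the deformed configuration, but has no decay in the reference configuration, which places it outside the usual theory of lattice energies. The goal of this paper is to compute the continuum limit of such systems, and to show that two-body forces alone produce both the rigidity and the blow-up.

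\paragraph{Description of main results}
The particles are indexed by $z\in\Z^d\cap\e^{-1}\Omega$, and their positions $f(z)$ are measured in lattice units. The energy is
\[
\E_\e(f)=\e^d\sum_{\text{bonds }(z,z+\xi)}\Phi_\xi\big(\e z,|f(z+\xi)-f(z)|\big)+\frac{\e^d}{2}\sum_{z\ne z'}V\big(|f(z)-f(z')|\big).
\]
The springs $\Phi_\xi$ have $p$-growth, $p>1$. The potential $V$ behaves like $r^{-s}$ near the origin, $s>d$, and may have an attractive tail. Our results are the following.

(i) The energies $\E_\e$ $\Gamma$-converge to
\begin{equation}\label{eq:intro}
\F(u)=\int_{\R^d}\W\Big(\big(x,\nabla u(x)\big)_{x\in u^{-1}(y)}\Big)\,dy,
\end{equation}
where $\W$ is given by a cell problem for several lattices sharing one region of space (Theorem~\ref{thm:main}).

(ii) If $u$ is injective, then $\F(u)=\int_\Omega W(x,\nabla u)\,dx$, where $W$ is frame-indifferent and diverges like $|\det A|^{-s/d}$ (Proposition~\ref{prop:limit}).

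(iii) Take the lattices of \cite{KM}, without the volumetric term, and a repulsion whose range is slightly shorter than the bonds. Under a geometric condition, which we verify for open sets of metrics in dimensions two and three, $\F$ controls the distance of $\nabla u$ from the well \eqref{eq:well}, up to one global reflection (Theorem~\ref{thm:rigid}). The reflection is unavoidable, since pair forces cannot tell a configuration from its mirror image. The minimal energy vanishes if and only if $(\Omega,g)$ embeds isometrically in $\R^d$. Moreover, a small-strain solution of the Cauchy--Born equations is the unique minimizer of $\F$, up to isometries (Theorem~\ref{thm:CB}).

Two tools may be of independent use. Proposition~\ref{prop:complete} shows that a configuration defined on most of the lattice can be completed at a small cost. It replaces the usual cut-off argument, which fails here because a convex combination of two configurations may pile up particles. Theorem~\ref{thm:FJM} is a geometric rigidity estimate for $\Or(d)$, in which approximate injectivity takes the place of orientation.

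\paragraph{Comparison with previous results}
In the general $\Gamma$-convergence theorems for elastic lattices \cite{AC,ACG,BS}, interactions are indexed by the reference configuration and have polynomial growth. The limits are local, and finite on singular matrices. The same is true at positive temperature \cite{KL,CGR}, where steric effects, when present, are represented by a local volumetric term. Interactions between all pairs are treated in \cite{BLL}, but there the particles are assumed to follow a given smooth deformation. Orientation has been enforced by a constraint on each triangle \cite{BG}, or by bonds beyond nearest neighbors \cite{ALP}; the latter charge a fold by its area, and so act at the scale of surface energies. At the continuum level, convex functions of the image measure of $u$ are postulated in \cite{GKLP}, and nonlocal self-repulsion is studied in \cite{KR}. We know of no earlier derivation of a bulk $\Gamma$-limit of the form \eqref{eq:intro}.

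Several ingredients of the proofs are borrowed. These are superstability \cite{Rue}, Lipschitz truncation at a well-chosen level \cite{AF,FMP}, pointwise Sobolev inequalities \cite{Haj}, and the estimation of sums of indicators of balls by duality with the maximal function \cite{Boj}. Theorem~\ref{thm:FJM} combines \cite{FJM} with an elementary case of Lipschitz--volume rigidity (cf.\ \cite{BI}) and a covering argument in the manner of \cite{BJ}. The proof of Theorem~\ref{thm:CB} follows the strategy of \cite{FT,CDKM}.

\paragraph{Physical interpretation of the model and future directions}
The model describes a cross-linked solid: bonds are permanent, and particles exclude each other. The bonds themselves have no thickness, so two parts of the body can pass through each other, as in interpenetrating polymer networks. Accordingly, $\F$ does not forbid interpenetration, but determines its price. Theorems~\ref{thm:rigid} and~\ref{thm:CB} identify regimes in which ground states do not pay this price. It would be interesting to know at what level of frustration they begin to.

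\paragraph{Structure of the paper}
Section~\ref{sec:prelim} contains the rigidity estimate. Section~\ref{sec:model} defines the discrete model and proves the completion result. The $\Gamma$-limit is computed in Section~\ref{sec:Gamma} and analyzed in Section~\ref{sec:limit}. Section~\ref{sec:disc} discusses the scope of the method. Three elementary lemmas are deferred to the appendix.

\section{Almost injective maps and rigidity}\label{sec:prelim}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected Lipschitz domain, and $g$ is a continuous metric on $\bar\Omega$, viewed as a field of matrices. We write $|\xi|_x$ for the length of $\xi$ with respect to $g_x$. Let $\Or(g_x)=\{A:A^TA=g_x\}$, and let $\Or^\pm(g_x)$ be its subsets of positive and negative determinant. The distance of $A$ from these sets is, by definition, the distance of $Ag_x^{-1/2}$ from the corresponding subset of $\Or(d)$. If $\pm\det A\ge0$, then $\dist(A,\Or(g))=\dist(A,\Or^\pm(g))$.

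We recall the Lusin property of Sobolev maps \cite[Chapter 6]{EG}. For $u\in W^{1,p}(\Omega;\R^d)$ and $\theta>0$ there is a $v\in C_c^1(\R^d;\R^d)$, bounded in $W^{1,p}(\R^d)$ independently of $\theta$, such that $(v,\nabla v)=(u,\nabla u)$ outside a subset of $\Omega$ of measure less than $\theta$. Hence there is a set $\Omega_u$ of full measure, which is a countable union of compact sets on each of which $(u,\nabla u)$ agrees with a $C^1$ map and its gradient. The area formula reads
\begin{equation}\label{eq:area}
\int_\Omega\varphi\,|\det\nabla u|\,dx=\int_{\R^d}\ \sum_{x\in\Omega_u\cap u^{-1}(y)}\varphi(x)\,dy,\qquad\varphi\ge0 .
\end{equation}
The \emph{overlap} of $u$ is
\[
\ov(u)=\inf\{|E|:u\text{ is injective outside }E\}.
\]

\begin{lemma}\label{lem:volume}
Let $U$ be a bounded connected open set, and let $g_n\to g$ uniformly on $\bar U$. Suppose that $u_n\in W^{1,2}(U;\R^d)$ converge in measure to $u$, and that
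\[
\int_U\dist^2(\nabla u_n,\Or(g_n))\,dx+\ov(u_n)\to0 .
\]
Then $\Vol_g(u^{-1}(Y))\le|Y|$ for every Borel set $Y$. If $g$ is constant, then $\nabla u_n$ converges in $L^2$ to a constant matrix in $\Or(g)$.
\end{lemma}

\begin{proof}
There are sets $U_n\subset U$ with $|U\setminus U_n|\to0$, on which $u_n$ is injective and $|\det\nabla u_n|\ge(1-o(1))\sqrt{\det g}$ uniformly. For $0\le\varphi\in C_c(\R^d)$, \eqref{eq:area} gives
\[
\int_U\varphi(u)\,d\Vol_g\le\limsup_n\int_{U_n}\varphi(u_n)|\det\nabla u_n|\,dx\le\int_{\R^d}\varphi\,dy,
\]
which is the first claim.

For the second, we may assume that $g$ is Euclidean. The weak limit $\nabla u$ lies in the convex hull of $\Or(d)$, so $u$ is locally $1$-Lipschitz. If $r=|x-x'|$ is small, then $u$ maps $B(x,r)\cup B(x',r)$ into $B(u(x),r)\cup B(u(x'),r)$. By the first claim, the second union has at least the volume of the first, which forces $|u(x)-u(x')|\ge r$. Thus $u$ preserves distances locally, and is an affine isometry. Finally, $\int|\nabla u_n|^2\to d|U|=\int|\nabla u|^2$, so the convergence is strong.
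\end{proof}

\begin{theorem}[Rigidity without orientation]\label{thm:FJM}
For every $u\in W^{1,2}(\Omega;\R^d)$,
\begin{equation}\label{eq:FJM}
\min_\pm\int_\Omega\dist^2(\nabla u,\Or^\pm(g))\,dx\le C\Big(\int_\Omega\dist^2(\nabla u,\Or(g))\,dx+\ov(u)\Big),
\end{equation}
where $C=C(\Omega,g)$. If $g$ is Euclidean, the left-hand side may be replaced by $\min_{R\in\Or(d)}\int_\Omega|\nabla u-R|^2\,dx$.
\end{theorem}

\begin{proof}
Let $u$ be injective outside $E$, and set $\mu(U)=\int_U\dist^2(\nabla u,\Or(g))\,dx+|U\cap E|$. Let $\Omega^+=\{\det\nabla u>0\}$ and $\Omega^-=\Omega\setminus\Omega^+$. It suffices to show that $\min_\pm|\Omega^\pm|\le C\mu(\Omega)$.

Call a ball $B\subset\Omega$ \emph{balanced} if $|B\cap\Omega^+|=|B|/2$. There is an $r_0\in(0,1)$, independent of $u$ and $E$, such that every balanced ball of radius at most $r_0$ satisfies $\mu(B)\ge r_0|B|$. Otherwise, rescaling a sequence of counterexamples to the unit ball and subtracting averages, we would obtain a subsequence as in Lemma~\ref{lem:volume}, with a constant limit metric. Its gradients would converge in $L^2$ to an invertible constant matrix, contradicting balance.

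A Lipschitz domain is a John domain: there are $\beta\in(0,1)$ and a ball $B(x_0,\beta)\subset\Omega$, such that every $x\in\Omega$ is joined to $x_0$ by a unit-speed curve $\gamma$ of length at most $1/\beta$ with $\dist(\gamma(t),\partial\Omega)\ge\beta t$. We may assume that $r_0\le\beta$. Let $\Omega'$ be one of the sets $\Omega^\pm$ that fills at most half of $B(x_0,r_0)$, and let $x\ne x_0$ be a density point of $\Omega'$. Follow the balls $B(\gamma(t),\min(\beta t,r_0))$ from $x$ to $x_0$, and then increase the radius to $r_0$. The fraction occupied by $\Omega'$ varies continuously from $1$ to at most $1/2$. Hence one of these balls, $B_x$, is balanced.

The concentric dilate of $B_x$ by the factor $2/(\beta r_0)$ contains $x$. Vitali's lemma, applied to the dilates, yields disjoint balls $B_{x_i}$ with $|\Omega'|\le C\sum_i|B_{x_i}|\le C\mu(\Omega)$. This proves \eqref{eq:FJM}.

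The last assertion follows from the estimate $\min_{R\in\Or^\pm(d)}\int|\nabla u-R|^2\le C\int\dist^2(\nabla u,\Or^\pm(d))$ of \cite[Theorem 3.1]{FJM}.
\end{proof}

\begin{remark}
A thin fold shows that the dependence on $\ov(u)$ is optimal. The constant in \eqref{eq:FJM} depends only on $\beta$ and on the bounds and the modulus of continuity of $g$. Like the constant of \cite{FJM}, it is uniform over uniformly bi-Lipschitz images of $\Omega$. Flowing along a smooth field transversal to $\partial\Omega$, we obtain such images $\Omega'\Subset\Omega$ that exhaust $\Omega$. From now on, $\Omega'$ denotes one of these domains.
\end{remark}

\section{Discrete elastic model}\label{sec:model}

\subsection{Discrete energies}

In \cite{KM} the lattice is generated by a flat symmetric connection. We work in affine coordinates for this connection, assumed global, so that the set of sites is
\[
\Lambda_\e=\Z^d\cap\e^{-1}\Omega,\qquad\text{and we write}\quad N=\e^{-d}.
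\]
Let $\RR\subset\Z^d\setminus\{0\}$ be a finite set containing $e_1,\dots,e_d$. A \emph{bond} is a pair of sites $(z,z+\xi)$ with $\xi\in\RR$. The continuous functions $\Phi_\xi:\bar\Omega\times[0,\infty)\to[0,\infty)$ satisfy, for some $1<p<\infty$ and a modulus of continuity $\omega$,
\begin{equation}\label{eq:Phi}
cr^p-C\le\Phi_\xi(x,r)\le C(1+r^p),\qquad|\Phi_\xi(x,r)-\Phi_\xi(x',r)|\le\omega(|x-x'|)(1+r^p).
\end{equation}
The potential $V$ is continuous on $(0,\infty)$, $V(0)=\infty$, and for some $s,s'>d$,
\begin{equation}\label{eq:V}
cr^{-s}-C\le V(r)\le Cr^{-s}\quad(r\le1),\qquad|V(r)|\le Cr^{-s'}\quad(r\ge1).
\end{equation}
For example, $V(r)=r^{-12}-2r^{-6}$ is admissible for $d\le5$. We set
\[
q=1+\frac sd>2,\qquad\kappa=\frac{q-2}{2(q-1)} .
\]

For $S\subset\Lambda_\e$ and $f:S\to\R^d$, define
\[
H(f;S)=\sum_{\text{bonds in }S}\Phi_\xi\big(\e z,|f(z+\xi)-f(z)|\big)+\frac12\sum_{z\ne z'\in S}V\big(|f(z)-f(z')|\big),
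\]
and let $\E_\e(f)=\e^dH(f;\Lambda_\e)$. We say that $f_\e\to u$ if the functions $x\mapsto\e f_\e(\lfloor x/\e\rfloor)$, set to zero where undefined, converge to $u$ in measure on $\Omega$.

We use the same notation for more general \emph{systems}. A system is a finite disjoint union of finite subsets of $\Z^d$, called \emph{sheets}, in which each site carries a label in $\bar\Omega$ that replaces $\e z$. Bonds join sites of the same sheet, whereas $V$ acts between all pairs.

\subsection{Removal and insertion of particles}

For a set $X$ of sites, let $n_X:\R^d\to\Z$ be the function whose value on each unit cube $k+[0,1)^d$, $k\in\Z^d$, is the number of sites of $X$ mapped into that cube. Young's inequality gives, for $R\ge0$ and conjugate exponents $m,m'$,
\begin{equation}\label{eq:Young}
\sum_{\substack{z\in X,\ z'\in X'\\|f(z)-f(z')|\ge R}}\big(1+|f(z)-f(z')|\big)^{-s'}\le C(1+R)^{d-s'}\|n_X\|_m\|n_{X'}\|_{m'} .
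\end{equation}

\begin{lemma}[Removal]\label{lem:remove}
Every configuration $f$ of a system $S$ satisfies
\begin{equation}\label{eq:coercive}
H(f;S)\ge c\sum_{\mathrm{bonds}}|f(z+\xi)-f(z)|^p+c\|n_S\|_q^q-C|S| .
\end{equation}
Suppose that $|S|\le MN$ and $H(f;S)\le MN$ for some $M,N>0$, and that $X\subset S$ has at most $\theta N$ sites. Then $\|n_S\|_2^2\le C_MN$, and the negative parts of all the pair terms involving $X$ add up to at most $C_M\theta^\kappa N$. In particular,
\[
H(f;S\setminus X)\le H(f;S)+C_M\theta^\kappa N .
\]
\end{lemma}

\begin{proof}
We have $V(r)\ge cr^{-s}1_{\{r\le1\}}-C(1+r)^{-s'}$. If a unit cube contains a large number $n$ of particles, divide it into $\lfloor(n/2)^{1/d}\rfloor^d$ equal cubes. At least $n/2$ pairs share a small cube, and they contribute at least $cn^q$. By \eqref{eq:Young}, the negative term contributes at least $-C\|n_S\|_2^2$. Since $q>2$ and $\|n_S\|_1=|S|$, \eqref{eq:coercive} follows, and so does the bound on $\|n_S\|_2$.

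By interpolation, $\|n_X\|_2\le|X|^\kappa\|n_S\|_q^{1-\kappa}\le C_M\theta^\kappa N^{1/2}$. Now apply \eqref{eq:Young} to $X$ and $S$, and recall that the bond terms are non-negative.
\end{proof}

\begin{lemma}[Insertion]\label{lem:insert}
Let $f$ be defined on $S$, and let $X$ be a further finite set of sites. For $z\in X$ let $U_z\subset\R^d$ be a bounded set of positive measure, and set $I=\sum_{z\in X}1_{U_z}/|U_z|$. Then $f$ can be extended to $X$ so that $\dist(f(z),U_z)\le\sqrt d$, and
\[
\|n_X\|_q^q\le C\big(|X|+\|I\|_q^q\big),\qquad\sum_{\substack{\text{pairs}\\\text{involving }X}}|V|\le C\|n_X\|_q\|n_{S\cup X}\|_q^{q-1}.
\]
\end{lemma}

\begin{proof}
Choose independent uniform points in the sets $U_z$. The number of points in a unit cube $Q$ is a sum of independent Bernoulli variables, with mean $\mu=\int_QI$. Its $q$-th moment is at most $C(\mu+\mu^q)$. Hence some choice satisfies the first estimate. We retain from it only the cube assigned to each site.

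Now place the new particles in their cubes, one at a time. Let $\nu_Q$ be the number of sites of $S\cup X$ assigned to $Q$ or to an adjacent cube. For small $c$, at least half of $Q$ lies at distance greater than $c\nu_Q^{-1/d}$ from the particles already placed. On this part of $Q$, the sum of $r^{-s}$ over the placed particles at distance $r\le1$ has average at most $C\nu_Q\cdot\nu_Q^{(s-d)/d}=C\nu_Q^{q-1}$. We choose a point where it does not exceed its average. By H\"older's inequality, the pairs at distance at most $1$ obey the second estimate.

For the remaining pairs, use \eqref{eq:Young} with $m=q$, and note that $\|n\|_{q'}\le\|n\|_q^{q-1}$ for integer-valued $n$.
\end{proof}

\subsection{Completion of partial configurations}

\begin{proposition}[Completion]\label{prop:complete}
For all $M,\eta>0$ there is a $\theta>0$ with the following property, for all small $\e$. Suppose that $S\subset\Lambda_\e$, $f:S\to\R^d$ and $\gamma:S\to[0,\infty)$ satisfy
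\[
|\Lambda_\e\setminus S|\le\theta N,\qquad H(f;S)\le MN,\qquad\sum_S\gamma^p\le MN,
\]
and
\begin{equation}\label{eq:Haj}
|f(z)-f(z')|\le|z-z'|\big(\gamma(z)+\gamma(z')\big),\qquad z,z'\in S .
\end{equation}
Then there is an $f':\Lambda_\e\to\R^d$, equal to $f$ at all but $\eta N$ sites, such that
\[
H(f';\Lambda_\e)\le H(f;S)+\eta N .
\]
\end{proposition}

The idea is to fill the gaps with a Lipschitz extension, and then to spread the new particles by superimposing a zigzag, whose amplitude is the local size of the gap.

\begin{proof}
Constants may depend on $M$. Write $\Lambda=\Lambda_\e$, and let $J$ be a large integer.

\emph{Step 1: truncation.} Let $\psi(z)=\gamma(z)^p+n_S(f(z))^{q-1}$. By \eqref{eq:coercive}, $\sum_S\psi\le CN$. Since $\sum_{j=1}^J2^j1_{\{\psi>2^j\}}\le2\psi$, there is a $\tau\in\{2,4,\dots,2^J\}$ with $\tau|\{\psi>\tau\}|\le CN/J$. Take $\theta=2^{-J}/J$, and set
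\[
G=\{z\in S:\psi(z)\le\tau\},\qquad\lambda=\tau^{1/p}\ge1 .
\]
Then $\tau|\Lambda\setminus G|\le CN/J$, and $f$ is $2\lambda$-Lipschitz on $G$. Let $\bar f$ be a $2\lambda$-Lipschitz extension of $f|_G$ to $\R^d$.

\emph{Step 2: the size of the gaps.} Since $\Omega$ is Lipschitz, an open ball $B(w,t)$ with $w\in\Lambda$ and $t\le2\operatorname{diam}(\Omega)/\e$ contains at least $c(1+t)^d$ sites. Call a ball centered in $\Lambda$ \emph{heavy} if more than half of its sites lie outside $G$. For large $J$, heavy balls have radius at most $\operatorname{diam}(\Omega)/\e$. Define
\[
a(z)=\max\Big(0,\ \sup_{B(w,t)\text{ heavy}}\big(4t-|z-w|\big)\Big),\qquad X=\{z\in\Lambda:a(z)>0\}.
\]
The function $a$ is $1$-Lipschitz. If $z\notin G$, then $B(z,1)$ is heavy, so that $\Lambda\setminus X\subset G$. Vitali's lemma gives $|X|\le C|\Lambda\setminus G|$, hence
\begin{equation}\label{eq:X}
\tau|X|\le CN/J .
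\end{equation}

For $z\in X$, the ball $B(z,a(z)/2)$ is not heavy, since otherwise $a(z)\ge2a(z)$. Its sites belong to $X$. Thus, setting
\[
P(w)=\{z\in X:|z-w|<a(z)/2\},
\]
every $z\in X$ belongs to $P(w)$ for at least $c(1+a(z))^d$ sites $w\in X\cap G$. If $z\in P(w)$, then $\frac23a(w)<a(z)<2a(w)$. Consequently,
\begin{equation}\label{eq:donors}
1\le C\sum_{w\in X\cap G}\frac{1_{P(w)}(z)}{(1+a(w))^d},\qquad z\in X .
\end{equation}

\emph{Step 3: the zigzag.} Let $\zeta_b$ be the functions of Lemma~\ref{lem:zigzag}, let $b=a/(4\sqrt d)$, and define
\[
Z(z)=\big(\zeta_{b(z)}(z_1),\dots,\zeta_{b(z)}(z_d)\big),\qquad\tilde f=\bar f+6\lambda Z .
\]
Then $\tilde f$ is $C\lambda$-Lipschitz, $|Z|\le a/4$, and $\tilde f=f$ on $\Lambda\setminus X$.

Say that $z,z'\in X$ are of the same type if $(b(z),z_i)$ and $(b(z'),z_i')$ belong to the same piece of $\zeta$ for every $i$. In that case $|Z(z)-Z(z')|\ge|z-z'|-2\sqrt d\,|b(z)-b(z')|\ge|z-z'|/2$, and therefore
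\[
|\tilde f(z)-\tilde f(z')|\ge\lambda|z-z'| .
\]
On $P(w)$ the function $b$ is comparable to $a(w)$, and $P(w)$ has diameter at most $2a(w)$. So only a bounded number of types occur in $P(w)$. It follows that the balls $U_z=B(\tilde f(z),\lambda)$, $z\in P(w)$, have bounded overlap. For $w\in X\cap G$, they are all contained in $B(f(w),\lambda(1+5a(w)))$.

\emph{Step 4: the density of the new particles.} Let $I=\sum_{z\in X}1_{U_z}/|U_z|$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $\varphi\ge0$, \eqref{eq:donors} and Step 3 give
\[
\int I\varphi\le C\sum_{w\in X\cap G}\frac1{\lambda^d(1+a(w))^d}\int_{B(f(w),\lambda(1+5a(w)))}\varphi\le C\int n_{X\cap G}\,\mathcal M\varphi .
\]
In the last step we used that the radius is at least $1$, so that the average of $\varphi$ over the ball is at most $C\mathcal M\varphi$ throughout the unit cube containing $f(w)$. Here $n_{X\cap G}$ refers to the original positions $f$. By duality and the maximal theorem in $L^{q'}$,
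\[
\|I\|_q^q\le C\|n_{X\cap G}\|_q^q\le C\sum_{w\in X\cap G}n_S(f(w))^{q-1}\le C\tau|X| .
\]

\emph{Step 5: conclusion.} Remove the sites of $S\cap X$, which raises the energy by at most $CJ^{-\kappa}N$. Then insert all the sites of $X$ by Lemma~\ref{lem:insert}, and call the result $f'$. By Step 4 and \eqref{eq:X}, the new pair terms add at most $CJ^{-1/q}N$. Since $|f'-\tilde f|\le\lambda+\sqrt d$, every bond has length at most $C\lambda$. The bonds involving $X$ therefore add at most $C\tau|X|\le CN/J$. It remains to take $J$ large.
\end{proof}

\section{$\Gamma$-convergence}\label{sec:Gamma}

A \emph{stack} is an at most countable family $D=(x_j,A_j)_j$, with $x_j\in\bar\Omega$ and $A_j$ invertible, such that
\[
\|D\|=\sum_j\frac{1+|A_j|^p}{|\det A_j|}<\infty .
\]
Its density is $\rho(D)=\sum_j|\det A_j|^{-1}$.

Let $D$ be finite, and let $Q_L=[-L/2,L/2)^d$. For an integer $L$, let $S_L(D)$ be the system whose $j$-th sheet is $\{z\in\Z^d:A_jz\in Q_L\}$, with constant label $x_j$. It has $(\rho(D)+o(1))L^d$ sites. A configuration $f$ of $S_L(D)$ is \emph{$\delta$-admissible} if $|f(z)-A_jz|<\delta L$ at all but at most $\delta L^d$ sites, where $j$ is the sheet of $z$. Define
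\begin{equation}\label{eq:cell}
m(D,L,\delta)=\frac1{L^d}\inf_{f\ \delta\text{-admissible}}H(f;S_L(D)),\qquad\W(D)=\sup_{\delta>0}\ \liminf_{L\to\infty}m(D,L,\delta),
\end{equation}
and $\W(\emptyset)=0$. The supremum is a limit as $\delta\to0$. For an infinite stack, $\W(D)$ is the limit of $\W$ along finite substacks that exhaust $D$; see Lemma~\ref{lem:W}.

Let $\A$ be the set of $u\in W^{1,p}(\Omega;\R^d)$ that push Lebesgue measure forward to a measure with density $\rho_u\in L^q(\R^d)$. If $u\in\A$, then $\det\nabla u\ne0$ almost everywhere by \eqref{eq:area}, and we may assume that this holds on $\Omega_u$. Set
\[
D_u(y)=\big(x,\nabla u(x)\big)_{x\in\Omega_u\cap u^{-1}(y)} .
\]
By \eqref{eq:area}, $\rho(D_u)=\rho_u$ and $\int\|D_u\|\,dy=\int_\Omega(1+|\nabla u|^p)\,dx$. In particular, $D_u(y)$ is a stack for almost every $y$. Our main result is the following.

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
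Assume \eqref{eq:Phi} and \eqref{eq:V}. As $\e\to0$, the energies $\E_\e$ $\Gamma$-converge, with respect to convergence in measure, to
\[
\F(u)=\begin{cases}\displaystyle\int_{\R^d}\W(D_u(y))\,dy&u\in\A,\\[2mm]\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proposition}[Convergence of minimizers]\label{prop:min}
The functional $\F$ attains its minimum, and $\inf\E_\e\to\min\F$. Up to translations, every sequence of approximate minimizers of $\E_\e$ has a subsequence converging to a minimizer of $\F$.
\end{proposition}

\subsection{Properties of $\W$}

\begin{lemma}\label{lem:W}
The function $\W$ is Borel on stacks of any given finite size. Its extension to infinite stacks is well defined, and
\begin{equation}\label{eq:Wbound}
-C\rho(D)\le\W(D)\le C\big(\|D\|+\rho(D)^q\big).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $L$, the sheets of $S_L(D)$ are constant on each of countably many Borel sets of stacks. On each of these, $m(\cdot,L,\delta)$ is upper semicontinuous, because admissibility of a given $f$ is an open condition on $D$. Hence $\W$ is Borel.

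Let $D$ be finite. The lower bound follows from \eqref{eq:coercive}. For the upper bound, insert all the sites by Lemma~\ref{lem:insert}, with $U_z=A_j(z+[0,1)^d)$. Then $I\le\rho(D)$, so the pair terms add up to at most $C(1+\rho(D)^{q-1})|S_L(D)|$. The bonds of the $j$-th sheet have length at most $C(1+|A_j|)$, and the configuration is $\delta$-admissible for large $L$. This proves \eqref{eq:Wbound}.

Now let $D'\subset D''$ be finite substacks of an arbitrary stack $D$. An admissible configuration for $D''$ restricts to one for $D'$. Lemma~\ref{lem:remove}, with $N=L^d$, gives
\[
\W(D')\le\W(D'')+C_D\,\rho(D\setminus D')^\kappa .
\]
Letting first $D''$ and then $D'$ exhaust $D$, we see that the limit exists.
\end{proof}

\subsection{Covering the deformed body}

Let $u\in\A$. Suppose that $(u,\nabla u)=(v,\nabla v)$ on a compact set $K\subset\Omega_u$, where $v\in C^1_c$. For $y\in v(K)$, the set $K\cap v^{-1}(y)$ is finite. Let $D^K(y)=(x_j,A_j)_j$ be the corresponding substack of $D_u(y)$; it is empty for $y\notin v(K)$.

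For small $h$, each $x_j$ has a compact neighborhood $P_j=P_j(y,h)\subset\Omega$ that is mapped diffeomorphically by $v$ onto $y+\bar Q_h$. These neighborhoods are disjoint, they cover $K\cap v^{-1}(y+\bar Q_h)$, and $|P_j|=(1+o(1))h^d/|\det A_j|$ as $h\to0$.

\begin{lemma}\label{lem:cover}
Let $u\in\A$ and $\theta>0$. There are $v$ and $K$ as above, with $|\Omega\setminus K|<\theta$ and $\|\nabla v\|_{L^p(\R^d)}\le C_u$, and a set $Y\subset v(K)$ whose preimages in $K$ are density points of $K$, with the following property. For every function $h_0:Y\to(0,\infty)$ there are finitely many disjoint cubes $y_i+\bar Q_{h_i}$, with $y_i\in Y$ and $h_i<h_0(y_i)$, such that $D_i=D^K(y_i)$ and $P_{ij}=P_j(y_i,h_i)$ satisfy
\[
\Big|\Omega\setminus\bigcup_{i,j}P_{ij}\Big|<\theta,\qquad\sum_ih_i^d\rho(D_i)\le2|\Omega|,\qquad\Big|\sum_ih_i^d\,\W(D_i)-\F(u)\Big|<\theta .
\]
\end{lemma}

\begin{proof}
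Take pairs $(v_n,K_n)$ given by the Lusin property, with $\sum_n|\Omega\setminus K_n|<\infty$. Since $u$ maps null subsets of $\Omega_u$ to null sets, for almost every $y$ each element of $D_u(y)$ belongs to $D^{K_n}(y)$ for all large $n$. By Lemma~\ref{lem:W} and dominated convergence, $\W(D_u)$ is integrable and $\int\W(D^{K_n})\,dy\to\F(u)$. Fix $(v,K)=(v_n,K_n)$ such that the error is less than $\theta/2$ and $|\Omega\setminus K|<\theta$.

Let $Y$ consist of the Lebesgue points of $\W(D^K)$ in $v(K)$ whose preimages in $K$ are all density points. Then $|v(K)\setminus Y|=0$. For $y\in Y$ and all small $h$, we have $h^d\rho(D^K(y))\le2\sum_j|P_j|$ and
\[
\Big|h^d\,\W(D^K(y))-\int_{y+Q_h}\W(D^K)\Big|\le\frac{\theta}{8|\Omega|}\,h^d\rho(D^K(y)).
\]
By Vitali's covering theorem, countably many disjoint cubes of this kind, with $h<h_0(y)$, cover almost all of $v(K)$. The sets $P_{ij}$ are then disjoint and cover almost all of $K$. A sufficiently large finite subfamily has the required properties.
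\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The \emph{Kuhn triangulation} divides each unit cube into $d!$ simplices, whose vertices are obtained from the lowest corner by adding $e_1,\dots,e_d$ in some order. Let $u_\e$ be the piecewise-affine interpolation of $\e z\mapsto\e f_\e(z)$ on this triangulation, scaled by $\e$. It is defined on each $\Omega'$ for small $\e$.

\begin{proposition}[Infinite case and compactness]\label{prop:compact}
Suppose that $\E_\e(f_\e)$ is bounded along a sequence $\e\to0$. Up to translations and a subsequence, $f_\e\to u$ for some $u\in\A$, $u_\e\rightharpoonup u$ in $W^{1,p}_{\mathrm{loc}}$, and
\begin{equation}\label{eq:Fcoercive}
\liminf_{\e\to0}\E_\e(f_\e)\ge c\big(\|\nabla u\|_p^p+\|\rho_u\|_q^q\big)-C .
\end{equation}
In particular, if $f_\e\to u\notin\A$, then $\E_\e(f_\e)\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:coercive}, $\nabla u_\e$ is bounded in $L^p(\Omega')$, uniformly in $\Omega'$. The Poincar\'e and Rellich theorems give the convergence, with $\nabla u\in L^p(\Omega)$, and hence $u\in W^{1,p}(\Omega)$.

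The functions $y\mapsto n_{\Lambda_\e}(y/\e)$ have the same distributional limit as the measures $\e^d\sum_z\delta_{\e f_\e(z)}$, namely the push-forward of Lebesgue measure by $u$. By \eqref{eq:coercive}, they are bounded in $L^q$. Thus $u\in\A$, and \eqref{eq:Fcoercive} follows from weak lower semicontinuity.
\end{proof}

\begin{proposition}[Finite case: lower bound]
If $f_\e\to u\in\A$, then $\liminf\E_\e(f_\e)\ge\F(u)$.
\end{proposition}

\begin{proof}
We may assume that the energies are bounded. Fix a small $\theta$, and take $v,K,Y$ from Lemma~\ref{lem:cover}. Constants below are independent of $\theta$ and $\e$.

For $y\in Y$, write $D=D^K(y)=(x_j,A_j)_j$. Choose $\delta>0$ so small that $\delta\le\theta\min(1,\rho(D))$ and
\begin{equation}\label{eq:delta}
(1-4\delta)^d\liminf_{L\to\infty}m(D,L,\delta)\ge\W(D)-\theta\rho(D).
\end{equation}
Set $h'=(1-4\delta)h$ and $P_j'=x_j+A_j^{-1}\bar Q_{h'}$. Since $x_j$ is a density point of $K$, and $u=v$ on $K$, we can choose $h_0(y)$ such that for $h<h_0(y)$:
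\begin{enumerate}
\item $P_j'$ lies in the interior of $P_j$, $|P_j'|\ge(1-C\theta)|P_j|$, and $\omega(\operatorname{diam}P_j)\le\theta$;
\item the sets $\{x\in P_j':|u(x)-y-A_j(x-x_j)|\ge\delta h'/2\}$ have total measure less than $\delta h'^d/2$.
\end{enumerate}
Take the cubes given by the lemma. We index the quantities associated with $y_i$ by $i$.

Let $L_i=\lfloor h_i'/\e\rfloor$. Identify $S_{L_i}(D_i)$ with a subset $S_i\subset\Lambda_\e$, by translating its $j$-th sheet by $\lfloor x_{ij}/\e\rfloor$. For small $\e$, the sheets lie in the disjoint compact sets $\e^{-1}P_{ij}$, and no bond joins two of them. By item 2 and convergence in measure, $f_\e-y_i/\e$ is a $\delta_i$-admissible configuration of $S_{L_i}(D_i)$.

Let $X$ consist of the sites outside $\bigcup_iS_i$, together with the exceptional sites in the definition of admissibility. Then $|X|\le C\theta N$. The particles of $S_i\setminus X$ lie in $\e^{-1}(y_i+Q_{h_i})$, and the distances between these cubes tend to infinity. We bound the negative pair terms involving $X$ by Lemma~\ref{lem:remove}, and the other terms between different sets $S_i$ by \eqref{eq:Young}. This gives
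\[
H(f_\e;\Lambda_\e)\ge\sum_iH(f_\e;S_i)-C\theta^\kappa N-o(N).
\]
Replacing the labels $\e z$ by $x_{ij}$ changes the sum by at most $C\theta N$, by \eqref{eq:Phi} and \eqref{eq:coercive}. Therefore, by \eqref{eq:delta},
\[
\liminf_{\e\to0}\E_\e(f_\e)\ge\sum_ih_i^d\big(\W(D_i)-\theta\rho(D_i)\big)-C\theta^\kappa\ge\F(u)-C\theta^\kappa .
\]
Let $\theta\to0$.
\end{proof}

\begin{proposition}[Finite case: upper bound]
For every $u\in\A$ there are $f_\e\to u$ with $\limsup\E_\e(f_\e)\le\F(u)$.
\end{proposition}

\begin{proof}
Fix a small $\theta$, and take $v,K,Y$ from Lemma~\ref{lem:cover}. Constants may depend on $u$, but not on $\theta$ or $\e$. We tile most of the deformed body by nearly optimal cells, and complete the result by Proposition~\ref{prop:complete}.

\emph{Step 1: the cells.} For $y\in Y$, write $D=D^K(y)=(x_j,A_j)_j$, and set
\[
\rho=\rho(D),\qquad\ell=1+\max_j|A_j|,\qquad\delta=\frac{\theta\min(1,\rho)}{4\ell}.
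\]
By \eqref{eq:cell}, there are arbitrarily large $L$ and $\delta$-admissible configurations $f^*$ with
\[
H(f^*;S_L(D))\le L^d(\W(D)+\theta\rho).
\]
The \emph{core} of the $j$-th sheet is the set of its sites satisfying $A_jz\in Q_{(1-\theta)L}$ and $|f^*(z)-A_jz|<\delta L$. Fix $L\ge\theta^{-2}$ so large that:
\begin{enumerate}
\item $\delta L\ge2\sqrt d\,\ell$, and $r=\theta L/(4\ell)$ exceeds the length of every $\xi\in\RR$;
\item $|S_L(D)|$ differs from $\rho L^d$ by at most $\theta\rho L^d$, and at most $C\theta\rho L^d$ sites lie outside the cores.
\end{enumerate}
Next choose $h_0(y)$ so that, for $h<h_0(y)$, we have $\omega(\operatorname{diam}P_j)\le\theta$, $|P_j|\le(1+\theta)h^d/|\det A_j|$, and
\[
\sup_{P_j}|\nabla v-A_j|\cdot\big(\operatorname{diam}(A_j^{-1}Q_L)+\sqrt d\big)\le\delta L/2 .
\]
Take the cubes given by Lemma~\ref{lem:cover}, and index the associated quantities by $i$.

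\emph{Step 2: tiling.} For each $i$, consider the points $k\in L_i\Z^d$ with $\e(k+Q_{3L_i})\subset y_i+Q_{h_i}$. There are $(1+o(1))(h_i/\e L_i)^d$ of them. Let $z_{kj}=\lfloor x/\e\rfloor$, where $x$ is the point of $P_{ij}$ with $v(x)=\e k$. Write $v_\e(z)=v(\e z)/\e$. By the mean value theorem, whenever $A_{ij}z\in Q_{L_i}$,
\begin{equation}\label{eq:affine}
\e(z_{kj}+z)\in P_{ij},\qquad|v_\e(z_{kj}+z)-k-A_{ij}z|\le\delta_iL_i .
\end{equation}
The \emph{block} $(k,j)$ is the translate by $z_{kj}$ of the core of the $j$-th sheet. On it we define
\[
f(z_{kj}+z)=k+f_i^*(z).
\]
Then $|f-v_\e|\le2\delta_iL_i$ on the block, and its particles lie in $k+Q_{(1-\theta/2)L_i}$.

Consider a site within distance $r_i$ of the block. It has the form $z_{kj}+z$ with $A_{ij}z\in Q_{(1-\theta/2)L_i}$. By \eqref{eq:affine}, it lies in $\e^{-1}P_{ij}$, and $v_\e$ maps it into $k+Q_{L_i}$. So it belongs to no other block. In particular, the blocks are disjoint, and no bond joins two of them. Their union $S$ satisfies $|\Lambda_\e\setminus S|\le C\theta N$ for small $\e$.

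\emph{Step 3: the energy.} Take one copy of $f_i^*$ for each $k$, and let the copies not interact. This system has at most $CN$ sites, and energy at most $(\F(u)+C\theta+o(1))N$. Lemma~\ref{lem:remove} applies to it, as one sees by moving the copies far apart. Thus the sums of the $p$-th powers of its bond lengths, and of the $q$-th powers of its occupation numbers, are at most $CN$.

We pass from this system to $(f,S)$ in three steps. Removing the sites outside the cores costs at most $C\theta^\kappa N$. Restoring the labels $\e z$ costs at most $C\theta N$. Finally, particles with different $k$ are at least $1/(2\theta)$ apart, so by \eqref{eq:Young} their interaction is at most $C\theta^{s'-d}N$. Hence
\begin{equation}\label{eq:partial}
H(f;S)\le\big(\F(u)+C\theta^\kappa+C\theta^{s'-d}+o(1)\big)N .
\end{equation}

\emph{Step 4: verification of \eqref{eq:Haj}.} We use the standard inequality \cite{Haj}
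\[
|v(x)-v(x')|\le C|x-x'|\big(\mathcal M|\nabla v|(x)+\mathcal M|\nabla v|(x')\big),
\]
and its analog for functions on a cube of $\Z^d$, with the discrete maximal operator. On the $j$-th sheet of $S_{L_i}(D_i)$, let $\Gamma_{ij}(z)=\sum_l|f_i^*(z+e_l)-f_i^*(z)|$, omitting undefined terms, and extend $\Gamma_{ij}$ by zero. For $z$ in the block $(k,j)$, set $r(z)=r_i$ and
\[
\gamma(z)=C\big(1+\mathcal M|\nabla v|(\e z)+\mathcal M\Gamma_{ij}(z-z_{kj})\big).
\]

Let $z,z'\in S$. If $\sqrt d\,|z-z'|\le\max(r(z),r(z'))$, then by Step 2 both sites lie in the same block, and a lattice cube containing them lies in the translated sheet. Then \eqref{eq:Haj} follows from the discrete inequality. Otherwise, since $\delta_iL_i\le r_i$, we have $|f-v_\e|\le2\sqrt d\,|z-z'|$ at both sites, and \eqref{eq:Haj} follows from the inequality for $v$.

The function $\mathcal M|\nabla v|$ is continuous, so its Riemann sums converge. By the maximal theorem and Step 3, $\sum_S\gamma^p\le CN$ for small $\e$.

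\emph{Step 5: conclusion.} The hypotheses of Proposition~\ref{prop:complete} hold with an $M$ that depends only on $u$. Given $\eta>0$, we may therefore choose $\theta<\eta$ so small that $f$ has a completion $f_\e$ with $\limsup\E_\e(f_\e)\le\F(u)+2\eta$. At all but $\eta N$ sites, $\e f_\e(z)-v(\e z)$ tends to zero uniformly, and $v=u$ outside a set of measure $\theta$. Since convergence in measure is metrizable, a diagonal argument as $\eta\to0$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:min}}

The identity belongs to $\A$, so $\inf\E_\e$ is bounded from above. It is bounded from below by \eqref{eq:coercive}. By Proposition~\ref{prop:compact}, approximate minimizers are precompact up to translations, which do not affect the energy. The claim is now the fundamental theorem of $\Gamma$-convergence. \qed

\section{Properties of the limit}\label{sec:limit}

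Define the energy density of a single sheet by
\[
W(x,A)=|\det A|\;\W\big((x,A)\big),
\]
with $W(x,A)=\infty$ if $\det A=0$. By the model \emph{frozen at $x$} we mean the one in which every label is $x$. Its limit functional takes the value $|\Omega|W(x,A)$ on the linear map $A$.

\begin{proposition}[Properties of the limit functional]\label{prop:limit}\
\begin{enumerate}
\item Frame indifference: $\F(Ru)=\F(u)$ and $W(x,RA)=W(x,A)$ for $R\in\Or(d)$.
\item Blow-up under compression:
\[
c\big(|A|^p+|\det A|^{-s/d}\big)-C\le W(x,A)\le C\big(1+|A|^p+|\det A|^{-s/d}\big).
\]
\item Locality: if $u\in W^{1,p}(\Omega;\R^d)$ is injective outside a null set, then
\[
\F(u)=\int_\Omega W(x,\nabla u)\,dx .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The discrete energies are $\Or(d)$-invariant. Applied to the model and to its frozen versions, this gives item 1. In item 2, the upper bound is \eqref{eq:Wbound}, and the lower bound is \eqref{eq:Fcoercive} for a frozen model. For $u\in\A$, item 3 is the area formula. If $u$ is injective but not in $\A$, then $\int|\det\nabla u|^{-s/d}=\infty$, and both sides are infinite.
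\end{proof}

\begin{remark}
Locality fails without injectivity. On the unit cube, let $u_k$ be the accordion that replaces $x_1$ by $\dist(x_1,\frac2k\Z)$. Its gradient takes two values, independent of $k$, and the corresponding linear maps have finite energy. Yet $\F(u_k)\ge ck^{q-1}-C$ by \eqref{eq:Fcoercive}. So $\F$ is not the integral of a function of $(x,\nabla u)$.
\end{remark}

\subsection{The rigid case}

We now specialize to the lattices of \cite{KM}, with a smooth metric $g$ and a purely repulsive potential. We assume the following.
\begin{enumerate}
\item[(R1)] $\RR=\{0,1\}^d\setminus\{0\}$, so that the bonds are the edges of the Kuhn triangulation. Moreover $p=2$, $\Phi_\xi(x,|\xi|_x)=0$, and $\Phi_\xi(x,r)\ge c(r-|\xi|_x)^2$.
\item[(R2)] For some $\sigma>0$, $V>0$ on $(0,\sigma)$ and $V=0$ on $[\sigma,\infty)$.
\item[(R3)] For every $x\in\bar\Omega$, in the metric $g_x$, all nonzero vectors of $\Z^d$ are longer than $\sigma$, and the closed circumscribed ball of each Kuhn simplex is covered by the open balls of radius $\sigma$ around its vertices.
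\end{enumerate}

Condition (R3) is open with respect to uniform convergence of metrics, so it places no bound on the curvature. For $d=2$ it holds near the hexagonal metric, $|e_i|=1$, $e_1\cdot e_2=-1/2$, whenever $1/\sqrt3<\sigma<1$. Indeed, every point of the circumscribed disc of a unit equilateral triangle is within $1/\sqrt3$ of a vertex.

For $d=3$ it holds near the body-centered cubic metric, $|e_i|=1$, $e_i\cdot e_j=-1/3$, whenever $\sqrt{5/6}<\sigma<1$. In this metric a Kuhn simplex contains its circumcenter, and its circumradius is $R=\sqrt{5/12}$. Every point of the ball makes an angle of at most $\pi/2$ with some vertex, as seen from the center, and hence lies within $\sqrt2R$ of that vertex.

\begin{theorem}[Rigidity]\label{thm:rigid}
Assume (R1)--(R3). There is an $\alpha>0$ such that:
\begin{enumerate}
\item For every $u\in\A$,
\[
\F(u)\ge\alpha\min_\pm\int_\Omega\dist^2(\nabla u,\Or^\pm(g))\,dx .
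\]
\item $W(x,A)\ge\alpha\dist^2(A,\Or(g_x))$, and $W(x,A)=0$ if and only if $A\in\Or(g_x)$.
\item $\F(u)=0$ if and only if $u$ is a smooth injective isometric immersion of $(\Omega,g)$. In particular, if $g$ is not flat, then $\lim_{\e\to0}\inf\E_\e=\min\F>0$.
\end{enumerate}
\end{theorem}

The link between the repulsion and Theorem~\ref{thm:FJM} is the next lemma. For a continuous metric $g'$, let $\mathcal G_\e(f;g')$ be the energy $\E_\e(f)$ with $\Phi_\xi(x,r)$ replaced by $(r-|\xi|_{g'_x})^2$.

\begin{lemma}\label{lem:Delaunay}
There are $\eta,C>0$ such that, if $|g'-g|\le\eta$ on $\bar\Omega$, then for every $\Omega'$ and all configurations $f_\e$,
\[
\int_{\Omega'}\dist^2(\nabla u_\e,\Or(g'))\,dx+\ov(u_\e|_{\Omega'})\le C\,\mathcal G_\e(f_\e;g')+o(1).
\]
\end{lemma}

\begin{proof}
The integral is estimated simplex by simplex, using Lemma~\ref{lem:simplex} and the continuity of $g'$.

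Call a simplex \emph{good} if the lengths of its deformed edges are within $\eta$ of those prescribed by $g'$, and each of its deformed vertices is farther than $\sigma-\eta$ from all other particles. Since $V\ge0$, and $V$ is bounded away from zero on $(0,\sigma-\eta]$, the other simplices meeting $\Omega'$ have total volume at most $C\mathcal G_\e(f_\e;g')$ after scaling by $\e$.

By (R3) and the compactness of $\bar\Omega$, the following holds for small $\eta$ and $\e$. The image of a good simplex is nondegenerate, and its closed circumscribed ball is covered by the closed balls of radius $\sigma-\eta$ around its vertices. This ball therefore contains no other particle.

Let $T,T'$ be the images of two distinct good simplices. Let $\pi(y)=|y-o|^2-R^2$, where $o$ and $R$ are the circumcenter and circumradius of $T$, and define $\pi'$ likewise. The affine function $\pi-\pi'$ is non-positive at the vertices of $T$, negative at one of them, and non-negative at the vertices of $T'$. So $T$ and $T'$ have disjoint interiors. Thus $u_\e$ is injective on the union of the interiors of the good simplices.
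\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $f_\e\to u$ be a recovery sequence. By (R1), $\mathcal G_\e(f_\e;g)\le C\E_\e(f_\e)$. Lemma~\ref{lem:Delaunay} and Theorem~\ref{thm:FJM} give, along a subsequence and for one choice of sign,
\[
\limsup_{\e\to0}\int_{\Omega'}\dist^2(\nabla u_\e,\Or^\pm(g))\,dx\le C\F(u),
\]
where $C$ is independent of $\Omega'$. The quasiconvex envelope of $\dist^2(\cdot,\Or^\pm(g))$ is bounded from below by a positive multiple of $\dist^2(\cdot,\Or^\pm(g))$; see the proof of \cite[Proposition 5.1]{KM}, which holds in every dimension. Its integral is weakly lower semicontinuous \cite{AF}. Hence $\int_{\Omega'}\dist^2(\nabla u,\Or^\pm(g))\le C\F(u)$. Letting $\Omega'$ exhaust $\Omega$ proves item 1.

The frozen models satisfy the same hypotheses, with uniform constants. This gives the inequality in item 2. If $A\in\Or(g_x)$, then $f(z)=Az$ has zero energy in the model frozen at $x$, so $W(x,A)=0$.

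By item 2 and Proposition~\ref{prop:limit}, injective isometric immersions have zero energy. Conversely, let $\F(u)=0$. After a reflection, $\nabla u\in\Or^+(g)$ almost everywhere. Such a map is smooth \cite[Lemma 3.1]{LP}, so it is an isometric immersion. Lemmas~\ref{lem:Delaunay} and~\ref{lem:volume} give $\Vol_g(\Omega'\cap u^{-1}(Y))\le|Y|$ for all $\Omega'$ and $Y$. If two points had the same image, a small ball $Y$ around it would violate this inequality. The last assertion follows from Proposition~\ref{prop:min}.
\end{proof}

\subsection{The small-strain case}

The density $\W$ is defined by a cell problem, but near the well the limit is explicit. In addition to (R1)--(R3), assume that $\partial_r\Phi_\xi$ and $\partial_r^2\Phi_\xi$ exist and are jointly continuous near $\{r=|\xi|_x\}$. The Cauchy--Born density is
\[
\WCB(x,A)=\sum_{\xi\in\RR}\Phi_\xi(x,|A\xi|).
\]

\begin{theorem}[Ground states at small strain]\label{thm:CB}
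For every $\ell\ge1$ there are $\delta,c>0$ with the following properties.
\begin{enumerate}
\item If $\dist(A,\Or(g_x))\le\delta$, then $W(x,A)=\WCB(x,A)$.
\item Let $u_0\in C^1(\bar\Omega;\R^d)$ be $\ell$-bi-Lipschitz, with $\dist(\nabla u_0,\Or(g))\le\delta$ everywhere. Suppose that $u_0$ is a traction-free equilibrium, that is, $\int_\Omega\partial_A\WCB(x,\nabla u_0):\nabla\varphi\,dx=0$ for all $\varphi\in W^{1,2}(\Omega;\R^d)$. Then for every $u\in\A$,
\[
\F(u)\ge\F(u_0)+c\min_{R\in\Or(d)}\int_\Omega|\nabla u-R\nabla u_0|^2\,dx .
\]
In particular, approximate minimizers of $\E_\e$ converge to $u_0$, up to isometries of $\R^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u_0$ be as in item 2, but not necessarily an equilibrium, and write $\Sigma=\partial_A\WCB(x,\nabla u_0)$. We claim that for every $u\in\A$ there is an $R\in\Or(d)$ such that
\begin{equation}\label{eq:excess}
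\F(u)\ge\int_\Omega\Big(\WCB(x,\nabla u_0)+\Sigma:(R\nabla u-\nabla u_0)+c|R\nabla u-\nabla u_0|^2\Big)dx .
\end{equation}
Let $g'=\nabla u_0^T\nabla u_0$, which is within $C\delta$ of $g$, and let $f_\e\to u$ be a recovery sequence. Apply the Euclidean case of Theorem~\ref{thm:FJM} to $u_\e\circ u_0^{-1}$ on $u_0(\Omega')$, and then Lemma~\ref{lem:Delaunay}. We obtain $R_\e\in\Or(d)$ with
\begin{equation}\label{eq:close}
\int_{\Omega'}|R_\e\nabla u_\e-\nabla u_0|^2\,dx\le C\,\mathcal G_\e(f_\e;g')+o(1),
\end{equation}
where $C$ does not depend on $\Omega'$ or $\delta$. Along a subsequence, $R_\e\to R$.

For each bond that is an edge of a simplex contained in $\e^{-1}\Omega'$, apply Lemma~\ref{lem:bond} with $w=R_\e(f_\e(z+\xi)-f_\e(z))$ and $w_0=\nabla u_0(\e z)\xi$. For the other bonds, use $\Phi_\xi(\e z,|w|)\ge c(|w|-|w_0|)^2-C$. Summing, and using the weak convergence of the difference quotients in the linear term, we get
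\begin{align*}
\E_\e(f_\e)\ge{}&\int_{\Omega'}\Big(\WCB(x,\nabla u_0)+\Sigma:(R\nabla u-\nabla u_0)\Big)dx+c\,\mathcal G_\e(f_\e;g')\\
&-C\delta\int_{\Omega'}|R_\e\nabla u_\e-\nabla u_0|^2\,dx-C|\Omega\setminus\Omega'|-o(1).
\end{align*}
For small $\delta$, \eqref{eq:close} absorbs the negative quadratic term and leaves a positive one. Let $\e\to0$, and then let $\Omega'$ exhaust $\Omega$ along a sequence for which the matrices $R$ converge. This proves \eqref{eq:excess}.

For item 1, apply \eqref{eq:excess} to a frozen model with $u=u_0=A$, increasing $\ell$ if necessary. Since $A\xi\cdot(RA\xi-A\xi)=-\frac12|RA\xi-A\xi|^2$, the linear term is at least $-C\delta|RA-A|^2$. Hence $W(x,A)\ge\WCB(x,A)$ for small $\delta$. The opposite inequality follows by testing with $f(z)=Az$, for which all pair terms vanish by (R3).

By item 1 and Proposition~\ref{prop:limit}, $\F(u_0)=\int\WCB(x,\nabla u_0)$. If $u_0$ is an equilibrium, the linear term in \eqref{eq:excess} integrates to zero. This proves item 2, whose last assertion follows from Proposition~\ref{prop:min}.
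\end{proof}

\section{Discussion: extensions to other models}\label{sec:disc}

\paragraph{Other lattice structures}
Theorem~\ref{thm:main} holds in every dimension, for any finite set of bonds containing the coordinate directions. The geometry of the lattice enters only through (R3), which says that a nearly unstrained simplex is a Delaunay simplex of the entire configuration. We have verified it in dimensions two and three, and make no claim about its range of validity in higher dimensions.

\paragraph{Hard cores}
The exponent $s$ may be arbitrarily large, but the proof does not cover $s=\infty$. Step 4 of Proposition~\ref{prop:complete} bounds the density of the inserted particles in $L^q$ by means of the maximal theorem in $L^{q'}$, which fails for $q'=1$.

\paragraph{Avoiding interpenetration}
We have not treated the model proposed in \cite{KM}, in which the volumetric energy is infinite on inverted triangles. Here the blow-up and the rigidity arise from the interactions, without being imposed. In exchange, injectivity becomes a property to be proved for minimizers. We have proved it for stress-free states and in the setting of Theorem~\ref{thm:CB}. Whether it persists for strongly curved metrics is a question about the functional \eqref{eq:intro}.

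\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:zigzag}
Let $\zeta_0=0$, and for $2^k\le b<2^{k+1}$, $k\in\Z$, let
\[
\zeta_b(t)=b-\big|b-\dist(t,2^{k+2}\Z)\big| .
\]
Then $0\le\zeta_b\le b$, and $\zeta$ is $1$-Lipschitz in $t$ and $2$-Lipschitz in $b$. Divide the half-plane $\{b>0\}$ into \emph{pieces}, according to the values of $k$ and $\lfloor t/2^{k+1}\rfloor$, and to whether $\dist(t,2^{k+2}\Z)\le b$. On each piece, $\zeta_b(t)$ equals $\pm t$ or $\pm t+2b$, up to an additive constant.
\end{lemma}

\begin{proof}
The bounds follow from $\dist(t,2^{k+2}\Z)\le2^{k+1}\le2b$. This distance is affine, with slope $\pm1$, between consecutive multiples of $2^{k+1}$, which gives the formulas on the pieces. It remains to check continuity in $b$ at $b=2^{k+1}$. There, both one-sided limits equal $\dist(t,2^{k+2}\Z)$.
\end{proof}

\begin{lemma}\label{lem:simplex}
Let $T$ be a Kuhn simplex, and let $g$ range over a compact set of constant metrics. Then for every matrix $A$,
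\[
\dist^2(A,\Or(g))\le C\sum_{\xi\text{ edge of }T}\big(|A\xi|-|\xi|_g\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $B=Ag^{-1/2}$. A quadratic form is determined by its values on the edges of a simplex, so
\[
|B^TB-\mathrm{Id}|\le C\sum_\xi\big||A\xi|^2-|\xi|_g^2\big|\le C(1+|B|)\sum_\xi\big||A\xi|-|\xi|_g\big| .
\]
On the other hand, $|B^TB-\mathrm{Id}|\ge c(1+|B|)\dist(B,\Or(d))$. If the singular values $\sigma_i$ of $B$ are at most $2$, this follows from $|\sigma_i^2-1|\ge|\sigma_i-1|$. Otherwise, both sides are comparable to $|B|^2$.
\end{proof}

\begin{lemma}\label{lem:bond}
Under the assumptions of Theorem~\ref{thm:CB}, write $\Phi=\Phi_\xi(x,\cdot)$, and let $\big||w_0|-|\xi|_x\big|\le C\delta$, where $\delta$ is small. Then $|\Phi'(|w_0|)|\le C\delta$, and for all $w\in\R^d$,
\[
\Phi(|w|)\ge\Phi(|w_0|)+\Phi'(|w_0|)\frac{w_0}{|w_0|}\cdot(w-w_0)+c\big(|w|-|w_0|\big)^2-C\delta|w-w_0|^2 .
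\]
\end{lemma}

\begin{proof}
Let $r_0=|w_0|$. By (R1), $\Phi$ and $\Phi'$ vanish at $|\xi|_x$, and $\Phi''\ge c$ on an interval of fixed length around this point. In particular, $|\Phi'(r_0)|\le C\delta$ and $\Phi(r_0)\le C\delta^2$. We have
\[
\Phi(r)\ge\Phi(r_0)+\Phi'(r_0)(r-r_0)+c(r-r_0)^2,\qquad r\ge0 .
\]
Inside the interval this follows from convexity, and outside it from (R1), for small $\delta$. Take $r=|w|$, and use
\[
0\le|w|-r_0-\frac{w_0}{r_0}\cdot(w-w_0)\le\frac{|w-w_0|^2}{2r_0}.\qedhere
\]
\end{proof}

\end{document}
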